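\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\O{{\mathcal O}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{Root numbers of elliptic curves over 2-adic fields and the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G07; Secondary 11F80, 11S15}

\begin{abstract}
We give a formula for the root number of an elliptic curve over a 2-adic
field $K$ that involves neither $\epsilon$-factors nor extensions of $K$.
It consists of two Hilbert symbols in $c_4,c_6,\Delta$ and a sign which
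Tate's algorithm reads off from two explicit curves over $K$. When $c_4$ or
$\Delta$ has odd valuation, we evaluate this sign in closed form. We deduce
that no fixed finite list of Hilbert symbols in the coefficients of the curve
determines the root number over all 2-adic fields.
\end{abstract}

\maketitle

\section{Introduction}

The parity of the rank of an elliptic curve over a number field is
conjecturally given by the product of its local root numbers $w(E/K)=\pm1$.
In odd residue characteristic these are known in terms of $K$ alone. The
formulae of Rohrlich \cite{Roh} and Kobayashi \cite{Kob} need only the
reduction type, and the valuations and the Legendre and Hilbert symbols of a
few polynomials in the coefficients of a minimal model. Halberstadt's tables
\cite{Hal} cover $K=\Q_2$.

For a general 2-adic field the difficulty lies with curves of additive,
potentially good reduction, above all when inertia acts through a non-abelian
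group. For such curves T.~and V.~Dokchitser (\cite{DD1}, Thm.~7) expressed
$w(E/K)$ through root numbers of characters of order up to 8 of subfields of
$K(E[3])$; see also Whitehouse \cite{Whi}, and Imai \cite{Ima} for
characteristic 2. They later replaced the characters by Tamagawa numbers of
$E$ and of its 2-isogenous curves (\cite{DD2}, Thm.~1.12). When $E$ has no
rational point of order 2, that formula requires Tate's algorithm over
$K(E[2])$, a field of degree 3 or 6 over $K$.

In this paper we remove the field extensions altogether
(Theorem~\ref{main}). The Hessian of $E$,
$$
  H:\ y^2=x^3+2c_6x^2+c_4^3x,
$$
has the same 3-torsion as $E$, and it always has a rational 2-isogeny.
Deligne's congruence for $\epsilon$-factors transfers the problem from $E$ to
$H$, and there the 2-isogeny formula of \cite{DD2} applies over $K$ itself.
The outcome is a single formula for all wildly ramified curves with
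$c_4c_6\ne0$, whatever the Galois group of $K(E[3])$ may be.

One would like to go further, and have a formula like Kobayashi's in terms of
a minimal model of $E$ only. We show that there is none, already for Kodaira
type III (Theorem~\ref{nogo}), so that some auxiliary input is unavoidable.
The proof rests on a closed formula for the root number of
$y^2=x^3+ax^2+bx$ when $b$ has odd valuation (Theorem~\ref{closed}). There
the only auxiliary input is a solution of one norm equation. This eliminates
the Tamagawa numbers from Theorem~\ref{main} whenever $c_4$ or $\Delta$ has
odd valuation. We do not eliminate them for every curve.

\section{Notation}

Throughout, $K$ is a finite extension of $\Q_2$ and $E/K$ is an elliptic
curve. We use the following notation.

\smallskip
\begin{tabular}{ll}
 $\O,\m,\pi$ & ring of integers, maximal ideal, a uniformiser\cr
 $v,\ |\cdot|$ & normalised valuation and absolute value\cr
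 $e,\ f$ & ramification degree and residue degree of $K/\Q_2$\cr
 $\tr$ & reduction modulo $\m$ followed by the trace, $\O\to\F_2$\cr
 $(x,y)$ & the Hilbert symbol of $K$\cr
 $a_i,b_i,c_4,c_6,\Delta,j$ & the usual quantities of a Weierstrass equation\cr
 $c(E),\ n(E)$ & Tamagawa number and conductor exponent\cr
 $d(E)$ & valuation of the minimal discriminant\cr
 $E_{a,b}$ & the equation $y^2=x^3+ax^2+bx$\cr
\end{tabular}

\smallskip\noindent
For a Weierstrass equation $W$ of discriminant $\Delta_W$, put
$$
  \lambda(W)=\ord_2c(W)+f\cdot\frac{v(\Delta_W)-d(W)}{12}\>.
$$
The substitutions $x\mapsto x+r$, $y\mapsto y+sx+t$ do not change it.
We rely on the following result, whose proof uses global methods.

\begin{theorem}[T.~and V.~Dokchitser \cite{DD2}, Thm.~5.7]
\label{isog}
If $E_{a,b}$ is an elliptic curve and $a\ne0$, then
$$
  w(E_{a,b}/K)=(a,-b)\,(-2a,a^2-4b)\,
  (-1)^{\lambda(E_{a,b})+\lambda(E_{-2a,\,a^2-4b})}.
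$$
For $a=0$ the same holds with $(-2,-b)$ in place of the two symbols.
\end{theorem}

In \cite{DD2} the last factor is written in terms of
$C(E,\omega)=c(E)|\omega/\omega^\circ|$, with $\omega^\circ$ a N\'eron
differential. The two forms agree, because the 2-isogeny
$E_{a,b}\to E_{-2a,a^2-4b}$ pulls $dx/2y$ back to $dx/2y$, and
$\ord_2C(W,dx/2y)=\lambda(W)$ for these equations.

We also need two standard properties of the Hilbert symbol.

\begin{lemma}
\label{symb}
{\rm(a)} For $\gamma\in\O$ we have $(1+4\gamma,z)=(-1)^{v(z)\tr\gamma}$.
The elements of $1+4\m$ are squares.

{\rm(b)} For $x,y\in\m$ with $x\ne0$,
$$
  (1+x,1+y)=\bigl(1-xy,\ x(1+x)(1+y)\bigr).
$$
If $xy\in4\O$, this equals $(-1)^{v(x)\tr(xy/4)}$.
\end{lemma}

\begin{proof}
(a) The field $K(\sqrt{1+4\gamma})$ is the splitting field of $X^2+X-\gamma$.

(b) The elements $-x(1+y)/(1-xy)$ and $(1+x)/(1-xy)$ add up to 1, so their
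symbol is trivial. Expand it, using $(-x,1+x)=1$ and $(z,z)=(z,-1)$. The last
claim follows from (a).
\end{proof}

\section{Passing to the Hessian}

The root number is known for semistable curves, and it is $(-1)^f$ for
Kodaira types IV and IV$^*$ (\cite{DD1}, Prop.~4 and Rmk.~5). Call $E/K$
\emph{wild} in all remaining cases, that is, if it has additive reduction of
type other than IV and IV$^*$.

\begin{theorem}
\label{main}
Let $E/K$ be wild, with $c_4c_6\ne0$. Define elliptic curves over $K$ by
$$
  H:\ y^2=x^3+2c_6x^2+c_4^3x,\qquad H':\ y^2=x^3-c_6x^2-432\Delta x .
$$
Then
$$
  w(E/K)=(2c_6,c_4)\,(-c_6,3\Delta)\,
  (-1)^{\ord_2(c(H)c(H'))+f\,(d(H)-d(H')-v(j))/12}.
$$
If $E$ is wild and $c_6=0$, the same holds with $(-2,c_4)$ in place of the two
symbols. If $E$ is wild and $c_4=0$, then $w(E/K)=(-1,c_6)$.
\end{theorem}

\begin{proof}
Let $c_4\ne0$. By Lemma \ref{hess} and Proposition \ref{cong} below,
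$w(E/K)=w(H/K)$. Apply Theorem \ref{isog} with $a=2c_6$ and $b=c_4^3$. Here
$a^2-4b=-3\cdot48^2\Delta$, so $E_{-2a,a^2-4b}\cong H'$, and the symbols are
$(2c_6,-c_4)(-c_6,-3\Delta)$, or $(-2,-c_4)$ if $c_6=0$. The discriminant of
$E_{-2a,a^2-4b}$ is that of $E_{a,b}$ multiplied by
$16(a^2-4b)/b=-2^{12}3^3/j$. Hence, modulo 2,
$$
  \lambda(E_{a,b})+\lambda(E_{-2a,a^2-4b})\equiv
  \ord_2(c(H)c(H'))+ef+f\,\frac{d(H)-d(H')-v(j)}{12}\>.
$$
The term $ef$ is absorbed by the symbols, since
$(-1)^{ef}=(-1,-1)=(-2,-1)$, which equals $(2c_6,-1)(-c_6,-1)$ when $c_6\ne0$.

If $c_4=0$, then $E$ is $y^2=x^3-c_6/864$. It has a 3-isogeny onto its
unramified twist $E'$ by $-3$, and the points of the kernel generate
$K(\sqrt{-6c_6})$. The 3-isogeny case of \cite{DD2}, Thm.~5.7 says that
$$
  w(E/K)=(-1)^{\ord_3(c(E')/c(E))}(-1,-6c_6).
$$
Both curves are wild, so their Tamagawa numbers are prime to 3. Finally,
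$(-1,2)=(-1,-3)=1$.
\end{proof}

The next lemma is classical; see Fisher \cite{Fis} or Kuwata \cite{Kuw}.

\begin{lemma}
\label{hess}
If $c_4\ne0$, then $H[3]\cong E[3]$ as Galois modules.
\end{lemma}

\begin{proof}
Write $E$ as $Y^2Z=X^3+AXZ^2+BZ^3$, with $A=-c_4/48$ and $B=-c_6/864$.
Its Hessian is the cubic
$$
  3XY^2+3AX^2Z+9BXZ^2-A^2Z^3=0 .
$$
In the coordinates $x=3A^2Z/X$, $y=9A^2Y/X$ this is
$E_{-27B,-27A^3}\cong H$, with origin $O=(0:1:0)$. It is smooth because
$c_4\Delta\ne0$.

The points of $E[3]$ are flexes of $E$, so they lie on the Hessian. This gives
a Galois equivariant injection $\iota:E[3]\to H(\bar K)$ with $\iota(O)=O$.
Three distinct points of $E[3]$ with sum zero are collinear, so their images
also have sum zero. Thus $\iota(-P)=-\iota(P)$, and
$\iota(P+Q)=\iota(P)+\iota(Q)$ for linearly independent $P$ and $Q$. Applying
this to $P+Q$ and $P-Q$ gives $\iota(2P)=2\iota(P)$. So $\iota$ is a
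homomorphism, and its image is $H[3]$.
\end{proof}

Deligne's congruence has been used to compare root numbers before, for
instance in \cite{Roc} and in \cite{AAS}, \S5. We recall the argument in the
form that we need.

\begin{proposition}
\label{cong}
If $E_1/K$ is wild and $E_2[3]\cong E_1[3]$, then $E_2$ is wild and
$w(E_1/K)=w(E_2/K)$.
\end{proposition}

\begin{proof}
Let $I$ be the inertia group. It acts unipotently on the 3-torsion of a
semistable curve. For a curve with additive reduction, $E[3]^I$ is the
3-torsion of the geometric component group. So $E$ is wild if and only if
$E[3]^I=0$, and the first claim follows. The conductor exponent of each $E_i$
is 2 plus the Swan conductor of $E_i[3]$, so $n(E_1)=n(E_2)$.

Fix an additive character of $K$ that is trivial on $\O$ but not on
$\m^{-1}$, and give $\O$ volume 1. Let $V$ be a 3-adic representation of the
Weil group that preserves a lattice and on which $I$ has finite image. By
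\cite{Del}, Thm.~6.5,
$$
  \epsilon_0(V)=\epsilon(V)\det(-\Frob^{-1}|V^I)
$$
is a 3-adic unit, whose reduction depends only on the semisimplified
reduction of $V$. Take for $V_i$ the semisimplification of
$H^1(E_{i,\bar K},\Q_3)$. As the reduction is additive, $V_i^I=0$ and
$\epsilon_0(V_i)=w(E_i/K)\,2^{fn(E_i)}$. So the two root numbers are congruent
modulo 3, and hence equal.
\end{proof}

\begin{remark}
The curves $H$ and $H'$ are wild. For such a curve, $(-1)^{\ord_2c}$ is $+1$
for types II and II$^*$, and $-1$ for types III and III$^*$. For type
I$_n^*$ it is $(\pi,D)$, where $D$ is the discriminant of the cubic or
quadratic polynomial at which Tate's algorithm stops. So $w(E/K)$ is always a
product of at most four Hilbert symbols over $K$ and a sign that depends only
on valuations and Kodaira types.

For example, take $E:y^2=x^3+x+1$ over $\Q_2$. Then $H$ has type II with
$c=1$, $d=4$, and $H'$ has type I$_0^*$ with $c=2$, $d=8$. Both symbols in
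Theorem \ref{main} are trivial and $v(j)=8$, so $w(E/\Q_2)=1$.
\end{remark}

\section{Evaluating the Tamagawa numbers}

In this section $a\ne0$ and $v(b)$ is odd. By Lemma \ref{symb}(a), the group
$1+4\O$ contains a non-norm from $K(\sqrt b)$. A conic with one rational point
has infinitely many, so there are $r,s\in K^*$ with
$$
  \frac{a}{r^2-bs^2}\in1+4\O .
$$
For any such choice, put
$$
  t=bs^4,\qquad h=v(t),\qquad m=v(2rs).
$$
Note that $h$ is odd, and that $|t|\le|a^2/b|$.

\begin{theorem}
\label{closed}
If $a\ne0$, $v(b)$ is odd and $E_{a,b}$ has additive reduction, then
$$
  w(E_{a,b}/K)=\kappa\cdot\bigl(a,-b(1+t)\bigr)\,(-2a,a^2-4b),
$$
where
$$
  \kappa=\left\{
  \begin{array}{ll}
    1, & h<0,\\[2pt]
    (-1)^{f(\lfloor h/4\rfloor+\lfloor(h+2e)/4\rfloor)}, & v(a^2)>v(4b),\\[2pt]
    -(-1)^{f((h^2-1)/8+m(v(a)+1))}, & \text{otherwise}.
  \end{array}\right.
$$
\end{theorem}

For a wild curve $E$ with $c_4c_6\ne0$ we have $w(E/K)=w(H/K)=w(H'/K)$. So the
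theorem computes $w(E/K)$ with $(a,b)=(2c_6,c_4^3)$ if $v(c_4)$ is odd, and
with $(a,b)=(-c_6,-432\Delta)$ if $v(\Delta)$ is odd. By Proposition
\ref{cong}, one may also first replace $E$ by any curve with the same
3-torsion; these are parametrised in \cite{Fis}.

\begin{proof}
Suppose first that $a=r^2-bs^2$. Replacing $(a,b)$ by $(as^2,bs^4)$ changes
neither side, so we may assume that
\begin{equation}
\label{norm}
  a=u^2-t,\qquad b=t,\qquad h=v(t),\qquad m=v(2u),
\end{equation}
where $u=rs$. The formula then follows from Theorem \ref{isog} and Lemmas
\ref{first} and \ref{second} below, since
$\lfloor h/4\rfloor+(h-1)/2\equiv(h^2-1)/8\bmod2$.

In general, let $\varepsilon=a/(r^2-bs^2)$. The first case applies to
$(a/\varepsilon,\,b/\varepsilon^2,\,r,\,\varepsilon s)$ in place of
$(a,b,r,s)$. This replacement twists the curve by the unramified character of
$K(\sqrt\varepsilon)$, so it multiplies the root number by
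$(\varepsilon,\pi)^{n(E_{a,b})}$. It preserves $\kappa$, and it multiplies
$1+t$ by an element of $1+8\O$, which is a square. So it multiplies the
right-hand side by $(\varepsilon,b(1+t)(a^2-4b))$. The two factors agree by
Lemma \ref{first}.
\end{proof}

We will use four cases of Tate's algorithm (\cite{Sil}, IV.9). Let $W$ be a
Weierstrass equation and $\rho=\min_iv(a_i)/i$, and assume that
$v(a_1)>\rho$ and $v(a_3)>3\rho$. In each case below, $W$ becomes minimal
after rescaling by $\pi^{\lfloor\rho\rfloor}$, so that
$\lambda(W)=\ord_2c+f\lfloor\rho\rfloor$.
\begin{itemize}
\item[(T1)] If $v(a_4)=4\rho$ is odd, the type is III or III$^*$, and $c=2$.
\item[(T2)] If $v(a_6)=6\rho$ is prime to 6, the type is II or II$^*$, and
$c=1$.
\item[(T3)] If $v(a_6)=6\rho\equiv3\bmod6$ and $v(a_4)>4\rho$, the type is
I$_0^*$, and $\ord_2c\equiv f+\tr(a_2^3/a_6)\bmod2$.
\item[(T4)] If $v(a_2)$ is odd and the minimum is attained only at $i=2$, the
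type is I$_n^*$ with $n>0$. Here $c=4$ if there is a $K$-rational point with
$|x|<|a_2|$, and $c=2$ otherwise.
\end{itemize}
In (T3) the residual cubic is $X^3+\alpha X^2+\gamma$ with $\gamma\ne0$, and
$c=2$ precisely when it has exactly one root. This happens when its quadratic
resolvent $Z^2+\gamma Z+\alpha^3\gamma+\gamma^2$ is irreducible. In (T4) the
points with $|x|<|a_2|$ are those on the two components of multiplicity one
that lie over the double root of the residual cubic.

\begin{lemma}
\label{first}
Assume \eqref{norm}, and that $E_{a,b}$ has additive reduction. Then
$m>\min(h/2,h/4)$, and
$$
  \lambda(E_{a,b})=\left\{
  \begin{array}{ll}
    1+f\lfloor h/4\rfloor, & h>0,\\
    2+f(h-1)/2, & h<0.
  \end{array}\right.
$$
Moreover, $n(E_{a,b})\equiv v\bigl(b(1+t)(a^2-4b)\bigr)\bmod2$.
\end{lemma}

\begin{proof}
The substitution $y\mapsto y+ux$ gives $y^2+2uxy=x^3-tx^2+tx$. If
$m\le\min(h/2,h/4)$, rescaling by $2u$ gives an integral equation with
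$a_1=1$, so the curve is semistable. This proves the first claim.

If $h>0$, we are in case (T1), and the special fibre has 2 or 8 components.
If $h<0$, we are in case (T4), and the point $(0,0)$ shows that $c=4$. As
$a_3=a_6=0$, Tate's algorithm stops at a quadratic in $x$, so the type is
I$_n^*$ with $n$ even and the number of components is odd. The parity of the
conductor now follows from Ogg's formula (\cite{Sil}, IV.11), because
$d(E_{a,b})\equiv v(a^2-4b)\bmod2$ and $v(b(1+t))$ is odd exactly when $h>0$.
\end{proof}

For the isogenous curve, Tate's algorithm can take arbitrarily many steps. The
next lemma replaces them by one Hilbert symbol.

\begin{lemma}
\label{conic}
Let $W$ be a Weierstrass equation with $v(a_2)$ odd, $|a_1|^2<|a_2|$ and
$b_6\ne0$. Put $R=\max(|a_3|,\,|a_4||a_2|^{-1/2},\,|a_6|^{1/2})$, and suppose
that $R^6<|a_2||b_8|^2$. Then
$$
  (-1)^{\lambda(W)}=(b_6,-b_8)\,(-1)^{f(v(a_2)-1)/2}.
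$$
\end{lemma}

\begin{proof}
We have $|b_2|<|a_2|$ and $b_8=b_2a_6-a_1a_3a_4+a_2a_3^2-a_4^2$, so
$|b_8|\le|a_2|R^2$. The hypothesis therefore gives $R^2<|a_2|^3$ and
$|b_8|<|a_2|^4$. In particular, we are in case (T4). Write $W$ as $Q=x^3$, with
$$
  Q=y^2+a_1xy+a_3y-a_2x^2-a_4x-a_6 .
$$
The conic $Q=0$ is $b_6(2y+a_1x+a_3)^2=(b_4x+b_6)^2+4b_8x^2$, so it has
$K$-points if and only if $(b_6,-b_8)=1$. It remains to show that it has
$K$-points if and only if $W$ has one with $|x|<|a_2|$.

Let $i\in\{0,1\}$, and take a solution of $Q=ix^3$, with $|x|<|a_2|$ if $i=1$.
Put $S=\max(|y|,|a_2|^{1/2}|x|)$. As $v(a_2)$ is odd,
$y^2+a_1xy-(a_2+ix)x^2$ has absolute value $S^2$. So $S^2\le\max(RS,R^2)$,
that is, $S\le R$. Hence, for either value of $i$,
$$
  |x|<|a_2|,\qquad |a_2x^3|\le R^3|a_2|^{-1/2}<|b_8| .
$$
The partial derivatives of $Q$ satisfy the identity
$$
  Q_x^2-a_1Q_xQ_y-a_2Q_y^2=-b_8-b_2Q,
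$$
so $\max(|Q_x^2|,|a_2Q_y^2|)=|b_8|$ at our point.

We now move the point to a zero of $Q-(1-i)x^3$, whose present value is
$\pm x^3$. If $|a_2Q_y^2|=|b_8|$, then $|x^3|<|Q_y|^2$, and Hensel's lemma in
the variable $y$ does this. Otherwise $|Q_x^2|=|b_8|$. Replace $x$ by
$x+(Q_x/a_2)Z$ and multiply by $a_2/Q_x^2$. Since $|x^2|<|Q_x|<|a_2|^2$, the
result is a polynomial in $\O[Z]$ that reduces to $Z-Z^2$. It has a root in
$\m$, and the new point still has $|x|<|a_2|$.
\end{proof}

\begin{lemma}
\label{second}
Keep the assumptions of Lemma \ref{first}, and let $E'=E_{-2a,a^2-4b}$.
If $v(a^2)>v(4b)$, then $1+t$ is a square and
$\lambda(E')=1+f\lfloor(h+2e)/4\rfloor$. Otherwise
$$
  (-1)^{\lambda(E')}=(a,1+t)\,(-1)^{f((h-1)/2+\mu)},
$$
where $\mu=m$ if $h>0$ and $v(a)$ is even, and $\mu=0$ if not.
\end{lemma}

\begin{proof}
Note that $|a|=\max(|u^2|,|t|)$. Translating $x$ turns $E'$ into
$y^2=(x+a)(x^2-4t)$, and then $y\mapsto y+ux+2t$ gives
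$$
  y^2+2uxy+4ty=x^3-tx^2-4t(1+u)x-4tu^2 .
$$
Let $\rho$ be the smallest of
$$
  \rho_2=h/2,\qquad\rho_4=(h+2e)/4,\qquad\rho_6=(h+2m)/6 .
$$
If $h<0$, then $m>\rho_2$ and $v(4t)>3\rho_2$. If $h>0$, then $m>h/4$, so
$m>\rho_6$, and $v(4t)>3\rho_4$. In both cases
$v(4tu)>h+m=\rho_2+3\rho_6\ge4\rho$. Thus $\rho=\min v(a_i)/i$, with
$v(a_1)>\rho$ and $v(a_3)>3\rho$. As $h$ is odd, $\rho_4$ is different from
$\rho_2$ and $\rho_6$.

\emph{Case $\rho=\rho_4$.} This means that $v(t^2)$ and $v(u^4)$ both exceed
$v(4t)$, in other words that $v(a^2)>v(4b)$. Then $1+t\in1+4\m$, and (T1)
gives the result.

\emph{Case $\rho=\rho_6$.} Here $m\le h$, which forces $h>0$. The inequality
$6\rho_6<2\rho_2+4\rho_4$ says that $v(u^2)<h$. So $v(a)$ is even, and by
Lemma \ref{symb}(b),
$$
  (a,1+t)=(1-t/u^2,1+t)=(-1)^{\tr(t^2/4u^2)}.
$$
If $3\nmid h+2m$, then $m<h$, the trace vanishes, and (T2) applies. Otherwise
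(T3) applies, with $a_2^3/a_6=t^2/4u^2$. Either way,
$$
  \lambda(E')\equiv\tr(t^2/4u^2)+f(h+2m-1)/2\mod2,
$$
as required.

\emph{Case $\rho_2<\rho_4,\rho_6$.} Now $|4|$, $|2u|$ and $|2u|^2$ are all
smaller than $|t|$. In $y^2=(x+a)(x^2-4t)$ substitute $x\mapsto x+2u$, and
then $y\mapsto y+ux+2a$. This gives
$$
  y^2+2uxy+4ay=x^3+(6u-t)x^2+4(a+2u^2)x+8au .
$$
For this equation $|a_2|=|t|$, and
$$
  b_6=16a^2(1+\xi),\qquad -b_8=16a^2(1+t)(1+\eta),
$$
where
$$
  \xi=\frac{2u}a,\qquad
  \eta=\frac{2u}{1+t}\Bigl(-3+\xi\bigl(\tfrac{u^2}{a}+u-2\bigr)\Bigr).
$$
Put $M=|1+t|=\max(1,|t|)$. We have $|\xi|\le|2||t|^{-1/2}<1$ and
$|\xi u|\le|2|$. So the large bracket is $1$ modulo $\m$, and
$|\eta|=|2u|/M<1$. In particular $|b_8|=|4a|^2M$.

In the notation of Lemma \ref{conic}, $R^2\le\max(|b_8/t|,|8au|)$. From
$$
  |4a|=\max(|2u|^2,|4t|)<|t|^2/M
$$
we get $|b_8|<|t|^4$, that is, $|b_8/t|^3<|t||b_8|^2$. From $|2u^3|<|at|$ we
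get $|8au|^3<|t||b_8|^2$. So Lemma \ref{conic} applies, and
$$
  (-1)^{\lambda(E')}=(1+\xi,1+t)\,(1+\xi,1+\eta)\,(-1)^{f(h-1)/2}.
$$
The first symbol is $(a,1+t)$, because $a(1+\xi)=(u+1)^2-(1+t)$ is a norm from
$K(\sqrt{1+t})$. For the second, note that
$$
  \frac{\xi\eta}4\equiv\frac{u^2}{a(1+t)}\mod\m .
$$
This residue is $1$ if $h>0$ and $v(a)$ is even, and $0$ otherwise. Since
$v(\xi)=m-v(a)$, Lemma \ref{symb}(b) gives $(1+\xi,1+\eta)=(-1)^{f\mu}$.
\end{proof}

\section{Why the coefficients do not suffice}

The element $s^2$ in Theorem \ref{closed} behaves like a derivative $da/db$,
which is not a rational function of $a$ and $b$. We turn this into a proof
that the root number cannot be recovered from Hilbert symbols in the
coefficients.

In this section $K=\Q_2(\pi)$ with $\pi^e=2$. For a uniformiser $a$, the
equation $E_{a,\pi}$ is minimal and already in the form produced by Tate's
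algorithm. It has type III, Tamagawa number 2, integral $j$-invariant and
conductor exponent $4e+3$. As the conductor exponent is odd, inertia acts
through a non-abelian group.

\begin{theorem}
\label{nogo}
Let $\mathcal P\subset\Z[A,B]$ be a finite set of non-zero polynomials, and
let $N\ge1$. For every sufficiently large even $e$ there are uniformisers
$a,a'$ of $K$ with the following properties. For all $P,Q\in\mathcal P$ we
have $P(a,\pi)\ne0$,
$$
  \frac{P(a',\pi)}{P(a,\pi)}\in1+\m^N,\qquad
  \bigl(P(a',\pi),Q(a',\pi)\bigr)=\bigl(P(a,\pi),Q(a,\pi)\bigr),
$$
and yet $w(E_{a',\pi}/K)=-w(E_{a,\pi}/K)$.
\end{theorem}

Thus, fix finitely many polynomials over $\Z$ in $\pi$ and the coefficients of
a model in Tate's form. Their valuations, first $N$ digits and mutual Hilbert
symbols do not determine the root number over all 2-adic fields, even together
with the field, the Kodaira type, the Tamagawa number and the conductor.

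For $g\in K$, write $\bar g\in\F_2((T))$ for the series obtained by expanding
$g$ in powers of $\pi$ with digits $0,1$ and replacing $\pi$ by $T$. This
induces a ring isomorphism $\O/2\O\cong\F_2[T]/T^e$. We need the following
analogue of Schmid's formula in characteristic 2 (\cite{Ser}, XIV \S5).

\begin{lemma}
\label{schmid}
If $e>M\ge0$, $\theta\in\m^{-M}$ and $g\in K^*$, then
$$
  (1+4\theta,g)=(-1)^{\Res(\bar\theta\,d\bar g/\bar g)}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{symb}, the left-hand side defines a pairing of $\m^{-M}/\m$ with
$K^*/(1+\m^{M+1})$, and so does the right-hand side. The group $1+\m^{M+1}$
contains $-1$ and $1+4\m^{-M}$. Write $\langle i,g\rangle=(1+4\pi^{-i},g)$,
which is trivial for $i<0$. It suffices to evaluate it for $0\le i\le M$ and
$g=\pi$ or $g=1-\pi^l$ with $l\ge1$.

We have $\langle0,\pi\rangle=-1$ by Lemma \ref{symb}(a). For odd $i$, the
relation $(1+4\pi^{-i},-4\pi^{-i})=1$ gives $\langle i,\pi\rangle=1$. Since
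$(1+2\pi^{-i})^2=1+4(\pi^{-i}+\pi^{-2i})$, we also have
$\langle2i,\pi\rangle=\langle i,\pi\rangle$. So $\langle i,\pi\rangle=1$ for
all $i\ne0$. Next, Lemma \ref{symb}(b) with $x=-\pi^l$ and $y=4\pi^{-i}$ gives
$$
  \langle i,1-\pi^l\rangle=
  \langle i-l,\pi\rangle^l\,\langle i-l,1-\pi^l\rangle .
$$
So $\langle i,1-\pi^l\rangle$ is $(-1)^l$ if $i$ is a positive multiple of
$l$, and $1$ otherwise. These are the values of the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Add $A$, $-B$, $-2A$ and $A^2-4B$ to $\mathcal P$. For even $e$ the number 2
is a square in $K$. So we may divide each $P\in\mathcal P$ by a power of 2,
and assume that its reduction $\bar P\in\F_2[A,B]$ is non-zero.

As $\F_2[[T]]$ is uncountable, there are series $\bar r\in T\F_2[[T]]$ and
$\bar s\in1+T\F_2[[T]]$ that are algebraically independent over $\F_2(T)$.
Put $\alpha=\bar r^2+T\bar s^2$ and $F=\F_2(T,\alpha)$. Then $\alpha$ is
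transcendental over $\F_2(T)$, so $\bar P(\alpha,T)\ne0$, and $\bar s$ is
transcendental over $F$. With subscripts denoting partial derivatives, set
$$
  \nu_{P,Q}=\alpha\cdot
  \frac{\bar P_A\bar Q_B+\bar P_B\bar Q_A}{\bar P\bar Q}(\alpha,T)\in F,
  \qquad
  \nu=\frac{\bar s^4}{1+T\bar s^4}\notin F .
$$
The series $\nu$ is not in the $\F_2$-span of the finitely many $\nu_{P,Q}$.
The residue pairing is non-degenerate, so there is a Laurent polynomial
$\bar\theta$ with
$$
  \Res(\bar\theta\,\nu_{P,Q}\,dT)=0\quad\text{for all }P,Q,\qquad
  \Res(\bar\theta\,\nu\,dT)=1 .
$$
None of this depends on $e$. Now let $r,s,\theta\in K$ be the elements with
these digits, and put
$$
  a=r^2-\pi s^2,\qquad a'=a(1+4\theta).
$$
Below, $e$ is large, and $O(z)$ denotes an element whose valuation is at least
$v(z)$ minus a constant independent of $e$.

Since $\bar a\equiv\alpha\bmod T^e$, the valuation of $P(a,\pi)$ is that of
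$\bar P(\alpha,T)$. By Taylor's formula,
$$
  \frac{P(a',\pi)}{P(a,\pi)}=1+4\theta_P,\qquad
  \theta_P=\theta a\,\frac{P_A}{P}(a,\pi)+O(4).
$$
This lies in $1+\m^N$, and $(1+4\theta_P,1+4\theta_Q)=1$ by Lemma \ref{symb}.
So the two Hilbert symbols in the theorem differ by
$$
  \bigl(1+4\theta_P,Q(a,\pi)\bigr)\bigl(1+4\theta_Q,P(a,\pi)\bigr).
$$
By Lemma \ref{schmid}, this is $-1$ raised to the residue of
$$
  \bar\theta\alpha\cdot\frac{\bar P_A\,d\bar Q+\bar Q_A\,d\bar P}{\bar P\bar Q}
  =\bar\theta\,\nu_{P,Q}\,dT,
$$
where the polynomials are evaluated at $(\alpha,T)$, and the two terms in
$d\alpha$ have cancelled. The residue is zero, so the symbols agree.

It remains to compare the root numbers. Choose $r',s'\in K^*$ with
$a'/(r'^2-\pi s'^2)\in1+4\O$, and write $r'=r+x$ and $s'=s+y$. Then
$$
  x^2-\pi y^2+2(rx-\pi sy)=O(4).
$$
As $|x^2-\pi y^2|=\max(|x^2|,|\pi y^2|)$, it follows that $x$ and $y$ are
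$O(2)$. Hence $s'^4=s^4+O(8)$, and $(1+\pi s'^4)/(1+\pi s^4)$ is a square.
Theorem~\ref{closed} applies to both curves, with $h=1$ and $\kappa=-1$. By
the choice of $\mathcal P$, the symbols $(a,-\pi)$ and $(-2a,a^2-4\pi)$ do not
change when $a$ is replaced by $a'$. Therefore
$$
  \frac{w(E_{a',\pi}/K)}{w(E_{a,\pi}/K)}=(1+4\theta,1+\pi s^4)
  =(-1)^{\Res(\bar\theta\nu\,dT)}=-1. \qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS}
S. Ahmed, C. Aribam, S. Shekhar, Root numbers and parity of local Iwasawa
invariants, arXiv:1608.08078.

\bibitem{Del}
P. Deligne, Les constantes des \'equations fonctionnelles des fonctions $L$,
in Modular functions of one variable II, Lecture Notes in Math. 349,
Springer, 1973, 501--597.

\bibitem{DD1}
T. Dokchitser, V. Dokchitser, Root numbers of elliptic curves in residue
characteristic~2, Bull. London Math. Soc. 40 (2008), 516--524. Numbering as in
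arXiv:math/0612054.

\bibitem{DD2}
T. Dokchitser, V. Dokchitser, Root numbers and parity of ranks of elliptic
curves, J.~Reine Angew. Math. 658 (2011), 39--64. Numbering as in
arXiv:0906.1815.

\bibitem{Fis}
T. Fisher, The Hessian of a genus one curve, Proc. London Math. Soc. 104
(2012), 613--648.

\bibitem{Hal}
E. Halberstadt, Signes locaux des courbes elliptiques en 2 et 3,
C. R. Acad. Sci. Paris S\'er. I Math. 326 (1998), 1047--1052.

\bibitem{Ima}
N. Imai, Local root numbers of elliptic curves over dyadic fields,
arXiv:1502.04251.

\bibitem{Kob}
S. Kobayashi, The local root number of elliptic curves with wild ramification,
Math. Ann. 323 (2002), 609--623.

\bibitem{Kuw}
M. Kuwata, Constructing families of elliptic curves with prescribed mod 3
representation via Hessian and Cayleyan curves, arXiv:1112.6317.

\bibitem{Roc}
T. de La Rochefoucauld, Invariance of the parity conjecture for $p$-Selmer
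groups of elliptic curves in a $D_{2p^n}$-extension, arXiv:1002.0554.

\bibitem{Roh}
D. Rohrlich, Galois theory, elliptic curves, and root numbers, Compositio
Math. 100 (1996), 311--349.

\bibitem{Ser}
J.-P. Serre, Local fields, Graduate Texts in Math. 67, Springer, 1979.

\bibitem{Sil}
J. H. Silverman, Advanced topics in the arithmetic of elliptic curves,
Graduate Texts in Math. 151, Springer, 1994.

\bibitem{Whi}
D. Whitehouse, Root numbers of elliptic curves over 2-adic fields, preprint.

\end{thebibliography}
\end{document}
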